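\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\lie[1]{\mathfrak{#1}}
\newcommand\U{\mathcal{U}}
\newcommand\W{\mathcal{W}}
\newcommand\M{\mathcal{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\cEXT{\mathcal{EXT}}
\newcommand\frkA{\mathfrak{A}}
\newcommand\Airr{\mathfrak{A}^{\mathrm{irr}}}
\newcommand\Pl{P^+_{\mathfrak{gl}(n)}}
\newcommand\bb{\mathbf{b}}
\newcommand\by{\mathbf{y}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

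\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{$\U(\h)$-finite modules and determinants of root vectors:\\ a short classification of simple objects of $\Airr$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendonça \cite{Men24} classified the simple $\U(\h)$-finite modules whose weighting is an irreducible almost-coherent family, for $\lie{sp}(2n)$ and for the non-integral and singular central characters of $\lie{sl}(n+1)$. We give a short proof of both theorems. Over the fraction field of $\U(\h)$, two such modules with the same central character differ by a scalar cocycle of the root lattice. The determinants of the root vectors determine this cocycle, and they can take only finitely many forms. The proof uses neither Nilsson's classification in rank one nor Mathieu's classification of coherent families.
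\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsubsection*{The big picture}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$. A $\g$-module is \emph{$\U(\h)$-finite} if it is finitely generated over $\U(\h)$. Nilsson \cite{N15,N16} classified those that are free of rank one. Examples of higher rank come from translation functors \cite{N16} and from the exponential tensor modules of Grantcharov and Nguyen \cite{GN22}. The fibres of a $\U(\h)$-finite module $M$ over the points of $\h^*$ form a weight module $\W(M)$, which resembles the coherent families of Mathieu \cite{Mat00}. Mendonça \cite{Men24} introduced the category $\Airr$ of those $M$ for which this family is irreducible, and found its simple objects, except at the integral regular central characters of type A.

The proof in \cite{Men24} is a reduction to rank one. It identifies $\W(M)$ through a theory of almost-coherent families and Mathieu's classification, and translates it to a family of degree one. The derived functors of $\W$ and the Quillen--Suslin theorem show that the translated module is free. Nilsson's two classification theorems then identify it.

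\subsubsection*{Overview of the results}

We prove the two classification theorems of \cite{Men24} directly, in all ranks at once. As in that paper, $\g$ has rank $n\ge2$.

\begin{theo*}[\ref{theo:C}]
The simple $\lie{sp}(2n)$-modules in $\Airr$ are the translates $M(\lambda)$ of Nilsson's rank one module $M_0$ and their twists by automorphisms preserving $\h$.
\end{theo*}

\begin{theo*}[\ref{theo:A}]
At a non-integral or singular central character, the simple $\lie{sl}(n+1)$-modules in $\Airr$ are the exponential tensor modules $E(\bb,\mu,S)$ and their twists by the negative transpose. This list has no repetitions.
\end{theo*}

In both cases we also identify $\W(M)$. Let $K$ be the fraction field of $\U(\h)$. The argument has three steps.
\begin{itemize}
\item The centralizer of $\h$ spans a full matrix algebra over $K$ on $K\otimes M$. It follows that the central character determines $\Ann M$ (Proposition~\ref{prop:ann}).
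\item If two such modules have the same annihilator, their root vectors differ by scalars in $K^\times$. So $M$ is determined, up to a torus twist, by the divisors of the determinants of its root vectors, counted modulo the root lattice (Proposition~\ref{prop:rigid}).
\item These divisors are effective, and the sum of the two attached to opposite roots is fixed. This leaves $2^n$ possibilities in type C and $2^{n+1}$ in type A. The known modules realize all of them (Section~\ref{sec:class}).
\end{itemize}
From Lie theory we quote only textbook material, chiefly the three statements in Section~\ref{sec:facts}, and the formulas defining the modules in the two lists.

Several ideas come from earlier work. Localizing at $K$ goes back to Block's work on $\lie{sl}(2)$ \cite{Blo81}. For rank one modules over $\lie{sl}(2)$, Grantcharov, K\v{r}i\v{z}ka and Mazorchuk \cite{GKM26} count zeros and poles modulo shifts and express finite generation by inequalities. Lopes and Nilsson \cite{LN25} parametrize rank one free modules over generalized Weyl algebras by divisors. Lemma~\ref{lem:ore} is a piece of the Ore--Sato theorem; see \cite[\S1.1]{LS91}, a paper that also studies determinants of difference systems. The central characters that occur were found by Mathieu \cite[\S\S8--9]{Mat00}. We derive them again from Casimir operators, following Mathieu in type A in looking at pairs of simple roots.

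\section{Conventions and preliminary results}

Write $\U=\U(\g)$ and $R=\U(\h)=\C[\h^*]$, and let $K$ be the fraction field of $R$. Let $Q$ be the root lattice and $P^+$ the set of dominant integral weights. For a root $\alpha$, let $x_\alpha$ be a root vector and $h_\alpha$ the coroot. The adjoint action of $\h$ gives a grading $\U=\bigoplus_{\beta\in Q}\U_\beta$, and every two-sided ideal $I=\bigoplus I_\beta$ is graded. For $\beta\in\h^*$ let $\sigma_\beta$ be the automorphism of $K$ with $\sigma_\beta(h)=h-\beta(h)$ for $h\in\h$. Then
\begin{equation}\label{eq:semi}
xr=\sigma_\beta(r)x\qquad(x\in\U_\beta,\ r\in R).
\end{equation}

Let $\Aut(\g,\h)$ be the group of automorphisms of $\g$ preserving $\h$. In the twist $M^\varphi$ of a module $M$, an element $x$ acts as $\varphi(x)$ does in $M$. The torus $\TT=\Hom(Q,\C^\times)$ lies in $\Aut(\g,\h)$, with $t$ acting on $\U_\beta$ by $t(\beta)$.

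\subsection{Central characters and translation}\label{sec:facts}

Let $L(\lambda)$ be the simple module of highest weight $\lambda$ and $\chi_\lambda$ its central character. Call $\lambda$ \emph{$\rho$-dominant} if $(\lambda+\rho)(h_\alpha)\notin\Z_{<0}$ for all $\alpha>0$. Every central character is $\chi_\lambda$ for some $\rho$-dominant $\lambda$. The \emph{integral regular} characters are those of the finite-dimensional simple modules; all others are non-integral or integral singular. We use the following standard results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:max} If $\lambda$ is $\rho$-dominant, then $\Ann L(\lambda)$ contains the annihilator of every simple module with central character $\chi_\lambda$ (\cite{Duf77}; see \cite[Ch.~5]{Jan83}).
\item\label{F:verma} The Verma module of highest weight $\lambda$ over a reductive Lie algebra is simple if $(\lambda+\rho)(h_\alpha)\notin\Z_{>0}$ for all $\alpha>0$ \cite[\S4.8]{Hum08}.
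\item\label{F:trans} Suppose $(\mu+\rho)(h_\alpha)\in\mathbb R_{>0}$ for all $\alpha>0$, and let $\lambda\in\mu+P^+$. For $M$ with generalized central character $\chi_\mu$, the module $M\otimes L(\lambda-\mu)$ is the direct sum of its generalized eigenspaces for the centre of $\U$. Let $T_\mu^\lambda M$ be the one for $\chi_\lambda$. Then $T_\mu^\lambda$ is an equivalence between the categories of modules with generalized central characters $\chi_\mu$ and $\chi_\lambda$ \cite[\S4]{BG80}.
\end{enumerate}

\subsection{The weighting functor and the category $\Airr$}

Let $\frkA$ be the category of $\U(\h)$-finite modules, and let $\m_\nu\subset R$ be the maximal ideal of $\nu\in\h^*$. The \emph{weighting} of $M\in\frkA$ is the $\g$-module \cite{N16}
\[
\W(M)=\bigoplus_{\nu\in\h^*}M/\m_\nu M,\qquad x_\alpha(m+\m_\nu M)=x_\alpha m+\m_{\nu+\alpha}M.
\]

A weight module $\M$ is an \emph{almost-coherent family of degree $d$} if there is a cofinite set $\Omega\subseteq\h^*$ on which $\dim\M_\nu=d$ and on which $\nu\mapsto\tr(u|\M_\nu)$ is polynomial for every $u\in\U_0$. It is a \emph{coherent family} if one can take $\Omega=\h^*$. It is \emph{irreducible} if $\M_\nu$ is a simple $\U_0$-module for some $\nu\in\Omega$. The category $\Airr$ consists of those $M\in\frkA$ for which $\W(M)$ is an irreducible almost-coherent family. (Requiring also $\nu+Q\subseteq\Omega$ gives the same category, by Lemma~\ref{lem:full}.) If $M$ is projective over $R$, then $\W(M)$ is a coherent family, because the trace of $u$ on $M$ lies in $R$ and specializes to its trace on each fibre.

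Two families are \emph{almost-equivalent}, written $\sim$, if their traces agree on a cofinite set of weights. Let $L$ be an infinite-dimensional simple weight module whose largest weight multiplicity is $d<\infty$. Then $\cEXT(L)$ denotes the semi-simple coherent family of degree $d$ containing $L$ \cite[Prop.~4.8]{Mat00}. Recall that a non-zero weight space of a simple weight module is a simple $\U_0$-module.

\section{$\U(\h)$-finite modules and their annihilators}

For $M\in\frkA$ put $M_K=K\otimes_RM$, and call $\dim_KM_K$ the \emph{rank} of $M$. By \eqref{eq:semi}, the $R$-torsion of $M$ is a $\g$-submodule, and $M_K$ is a $\g$-module on which $\U_\beta$ acts $\sigma_\beta$-semilinearly.

\begin{lem}\label{lem:ideal}
A two-sided ideal $I\subset\U$ of infinite codimension contains no power of a root vector and no non-zero element of $R$. In particular, an $R$-torsion object of $\frkA$ is finite-dimensional.
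\end{lem}

\begin{proof}
The zero set of $\gr I$ in $\g^*$ is stable under the adjoint group $G$ and contains some $\xi\ne0$. The orbit $G\xi$ is irreducible and spans $\g^*$, so we may assume $\xi(x_\alpha)\ne0$ for every root $\alpha$. Hence $x_\alpha^k\notin I$. The differential at $1$ of the map $G\to\h^*$, $g\mapsto(g\xi)|_\h$, sends $x_\alpha$ to $\xi(x_\alpha)\alpha$, so it is surjective. The map therefore has dense image, and no non-zero element of $S(\h)$ vanishes on $G\xi$. Hence $I\cap R=0$. For the last claim, apply this to the annihilator of the module.
\end{proof}

\begin{defin}
A module $M\in\frkA$ is \emph{full} if $M_K\ne0$ and the image of $\U_0$ spans $\End_K(M_K)$ over $K$.
\end{defin}

Twisting by $\Aut(\g,\h)$ preserves fullness, simplicity and projectivity over $R$.

\begin{lem}\label{lem:full}
\begin{enumerate}
\item Every object of $\Airr$ is full.
\item If $M$ is full and $I=\Ann M$, then $\U_0/(I_0+\m_\nu\U_0)\simeq\End_\C(\W(M)_\nu)$ for all $\nu$ outside a hypersurface.
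\end{enumerate}
\end{lem}

\begin{proof}
(i) The degree $d$ of $\W(M)$ is the generic fibre dimension, which is the rank of $M$. Choose $\nu$ such that $M/\m_\nu M$ is simple of dimension $d$. By Nakayama's lemma a basis of this fibre lifts to $d$ generators of $M_{\m_\nu}$, and these form a basis since the rank is $d$. By Burnside's theorem there are $d^2$ elements of $\U_0$ whose matrices are linearly independent modulo $\m_\nu$. They are then independent over $K$.

(ii) After inverting a suitable $0\neq r\in R$, the module $M$ becomes free and the inclusion $\U_0/I_0\subseteq\End_R(M)$ becomes an equality. Take fibres at the points where $r\ne0$.
\end{proof}

\begin{prop}\label{prop:ann}
Let $M$ be simple and full, with central character $\chi$.
\begin{enumerate}
\item $M$ is torsion-free over $R$, and every root vector acts bijectively on $M_K$.
\item If $u\in\U_0$ commutes with $x_\alpha$, then the coefficients of its characteristic polynomial on $M_K$ are invariant under translation by $\C\alpha$.
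\item If $\chi$ is not integral regular, then $\Ann M=\Ann L(\lambda)$ for every $\rho$-dominant $\lambda$ with $\chi_\lambda=\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The torsion is a proper submodule, hence zero. The vectors killed by a power of $x_\alpha$ also form a submodule. If this were $M$, one power would kill a finite set of $R$-generators, and hence all of $M$ by \eqref{eq:semi}. Lemma~\ref{lem:ideal} forbids this. So $x_\alpha$ is injective on $M_K$, and being semilinear it is bijective.

(ii) By (i), the matrix of $u$ is conjugate to its image under $\sigma_\alpha$. So the coefficients are rational functions with period $\alpha$, and these are constant along $\C\alpha$.

(iii) The ideal $I=\Ann L(\lambda)$ has infinite codimension and contains $\Ann M$ by \ref{F:max}. Suppose some $x\in I_\beta$ acts non-trivially on $M$. Multiplying $x$ by root vectors of total weight $-\beta$, we see from (i) that $I_0$ acts non-trivially. The $K$-span of its image is then a non-zero two-sided ideal of $\End_K(M_K)$, so it contains $1$. Clearing denominators gives a non-zero element of $R$ in $I_0+\Ann M\subseteq I$, contrary to Lemma~\ref{lem:ideal}.
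\end{proof}

The next statement is how we recognize the modules in the two lists.

\begin{prop}\label{prop:recog}
Let $M$ be full and projective over $R$, with generalized central character $\chi_\lambda$. Assume that $\lambda$ is $\rho$-dominant and $\chi_\lambda$ is not integral regular. Then $M$ is a simple object of $\Airr$, and $\W(M)\sim\cEXT(L(\lambda))$.
\end{prop}

\begin{proof}
The coherent family $\W(M)$ is irreducible by Lemma~\ref{lem:full}(ii). A non-zero submodule $M'$ has $M'_K=M_K$ by fullness. Thus $M/M'$ is torsion, hence finite-dimensional, hence zero because of its central character.

Let $d$ be the rank of $M$, and put $L=L(\lambda)$ and $I=\Ann M=\Ann L$. The algebra $\U_0/I_0\subseteq\End_K(M_K)$ maps onto every $\End_\C(L_\nu)$. The standard identity of degree $2d$ holds for $d\times d$ matrices and fails for larger ones (Amitsur--Levitzki), so $\dim L_\nu\le d$. The weights of $L$ are Zariski dense, since $I\cap R=0$. For those outside a hypersurface, Lemma~\ref{lem:full}(ii) gives $L_\nu\simeq\W(M)_\nu$ as $\U_0$-modules. Hence $\cEXT(L)$ has degree $d$ and has the same traces as $\W(M)$ on a dense set. The traces are polynomial, so they agree everywhere.
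\end{proof}

\begin{rem}
Lemma~\ref{lem:ideal} also gives the freeness theorems of \cite[\S3]{Men24}, which we shall not need. Let $M\in\frkA$ be simple and infinite-dimensional, with central character $\chi$. Its torsion is finite-dimensional, hence zero. A $\U$-free resolution $F_\bullet$ of $M$ is also $R$-free, and the rule $(fx)(v)=\sigma_{-\beta}(f(xv))$, for $x\in\U_\beta$, makes $\Hom_R(F_\bullet,R)$ a complex of right $\U$-modules. So $\Ext_R^k(M,R)$ is a right $\U$-module on which the centre acts by $\chi$. For $k\ge1$ it is finitely generated and torsion over $R$, hence finite-dimensional. Thus $M$ is locally free outside a finite set. If $\chi$ is not integral regular, these Ext groups vanish, so $M$ is projective, and free by Quillen--Suslin.
\end{rem}

\section{Determinants of root vectors}

Let $\cD$ be the free abelian group on the $Q$-orbits of irreducible hypersurfaces in $\h^*$, ordered coefficientwise. For $f\in K^\times$ let $[f]\in\cD$ be the image of its divisor. Thus $[\sigma_\beta f]=[f]$ for $\beta\in Q$, and $[f]\ge0$ for $f\in R$.

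\begin{lem}\label{lem:ore}
Suppose the elements $c_\beta\in K^\times$, $\beta\in Q$, satisfy $c_{\beta+\gamma}=c_\beta\,\sigma_\beta(c_\gamma)$ and $[c_\beta]=0$. Then $c_\beta=t(\beta)\,\sigma_\beta(g)/g$ for some $t\in\TT$ and $g\in K^\times$.
\end{lem}

\begin{proof}
Fix an irreducible hypersurface $Y$, with stabilizer $Q_Y\subseteq Q$. If a non-zero multiple of $\beta$ preserves $Y$, so does the whole line $\C\beta$. Hence $Q/Q_Y\simeq\Z^k$ with $k\ge1$. The divisors supported on the orbit of $Y$ form a copy of the group ring $\Z[Q/Q_Y]=\Z[z_1^{\pm1},\dots,z_k^{\pm1}]$, on which $\sigma_\beta$ acts by a monomial $z^\beta$. Let $u_\beta$ be the component of the divisor of $c_\beta$ in this ring. Expanding $c_{\beta+\gamma}$ in both orders gives
\[
(z^\beta-1)u_\gamma=(z^\gamma-1)u_\beta .
\]
Take $\beta$ with $z^\beta=z_1$. Then $z_1-1$ divides $u_\beta$. For $k=1$ this follows from $[c_\beta]=0$, and for $k\ge2$ it follows by taking $z^\gamma=z_2$. Writing $u_\beta=(z_1-1)v$, we get $u_\gamma=(z^\gamma-1)v$ for all $\gamma$.

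Since $Q$ is finitely generated, $v=0$ for all but finitely many orbits. Choose $g$ whose divisor is the sum of the $v$. Then $t(\gamma)=c_\gamma\,g/\sigma_\gamma(g)$ is a constant, and it is multiplicative in $\gamma$.
\end{proof}

\begin{defin}
Let $M$ be simple and full, and let $\alpha$ be a root. Put $D_M(\alpha)=[\det X]\in\cD$, where $X$ is the matrix of $x_\alpha$ in a $K$-basis of $M_K$.
\end{defin}

A change of basis replaces $X$ by $B^{-1}X\sigma_\alpha(B)$, so $D_M(\alpha)$ is well defined. Directly from the definition, for $\varphi\in\Aut(\g,\h)$ acting on roots and on $\cD$,
\begin{equation}\label{eq:D}
D_M(\alpha)+D_M(-\alpha)=[\det(x_{-\alpha}x_\alpha|M_K)],\qquad D_{M^\varphi}(\alpha)=\varphi^{-1}\big(D_M(\varphi\alpha)\big).
\end{equation}

\begin{prop}\label{prop:rigid}
Let $M$ and $N$ be simple full modules with the same annihilator, and let $d$ be the rank of $M$.
\begin{enumerate}
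\item $D_M(\alpha)\ge0$, with equality if $x_\alpha M=M$.
\item There is a homomorphism $\kappa\colon Q\to\cD$ with $D_M(\alpha)=D_N(\alpha)+d\,\kappa(\alpha)$ for all roots $\alpha$.
\item If $D_M=D_N$ on a set of roots spanning $\h^*$, then $M\simeq N^t$ for a unique $t\in\TT$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix a basis of $M_K$, and let $\delta$ be the determinant of $x_\alpha$ in it. The determinants $\det(m_1,\dots,m_d)$ with $m_i\in M$ generate a fractional ideal $J$ of $R$. Applying $x_\alpha$ to each $m_i$ shows that $\delta\,\sigma_\alpha(J)\subseteq J$, with equality if $x_\alpha M=M$. Let $g$ be the greatest common divisor of $J$. Then $\delta\,\sigma_\alpha(g)/g$ lies in $R$, and it is a unit in the case of equality.

(ii) Let $I$ be the common annihilator. The algebra $K\otimes_R(\U_0/I_0)$ is isomorphic both to $\End_K(M_K)$ and to $\End_K(N_K)$. A matrix algebra has only one simple module, so we may identify $M_K$ with $N_K$ compatibly with $K$ and $\U_0$. Write $x_M$ and $x_N$ for the two actions of $x\in\U$ on this space.

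Given $\beta\in Q$, choose a product $y$ of root vectors of total weight $-\beta$. The operator $c_\beta=y_M^{-1}y_N$ is $K$-linear. Since $y\,\U_\beta\subseteq\U_0$, we have
\begin{equation}\label{eq:c}
x_M=c_\beta\,x_N\qquad\text{for all }x\in\U_\beta .
\end{equation}
Take for $x$ a product of root vectors, so that $x_N$ is invertible. Comparing \eqref{eq:c} for $x$ and for $ux$, with $u\in\U_0$, shows that $c_\beta$ commutes with $\U_0$. Hence $c_\beta\in K^\times$. Applying \eqref{eq:c} to a product of two such elements gives $c_{\beta+\gamma}=c_\beta\,\sigma_\beta(c_\gamma)$. So $\kappa(\beta)=[c_\beta]$ is additive, and (ii) follows by taking determinants in \eqref{eq:c}.

(iii) Here $\kappa=0$, because $\cD$ is torsion-free. Take $t$ and $g$ as in Lemma~\ref{lem:ore}. Then \eqref{eq:c} reads $g\,x_M=t(\beta)\,x_N\,g$, so multiplication by $g$ is an isomorphism $M_K\to(N^t)_K$ of $\g$-modules. The simple submodules $gM$ and $N^t$ meet non-trivially, as one sees by clearing denominators. Hence they coincide.

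An isomorphism $N^t\to N^{t'}$ commutes with $\U_0$, so it is multiplication by some $g\in K^\times$, and $t(\beta)g=t'(\beta)\sigma_\beta(g)$ for all $\beta$. A shift does not change the top-degree terms of the numerator and denominator of $g$. Hence $t=t'$.
\end{proof}

\section{The simple objects of $\Airr$}\label{sec:class}

\subsection{Type C}

Let $\g=\lie{sp}(2n)$, with positive roots $2\epsilon_i$ and $\epsilon_i\pm\epsilon_j$ for $i<j$. Let $h_1,\dots,h_n$ be the basis of $\h$ dual to the $\epsilon_i$. The \emph{entries} of a weight $\lambda$ are the numbers $\ell_i=(\lambda+\rho)(h_i)$, and $\chi_\lambda$ records them up to order and signs. Put $\omega=-\frac12\sum_i\epsilon_i$ and
\[
\Lambda=\omega+P^+=\{\lambda\mid\ell_1>\dots>\ell_n>0,\ \ell_i\in\tfrac12+\Z\}.
\]
This is the parameter set $\mathbf{wt}(\mathfrak X^\infty(C_n))$ of \cite{Men24}.

Consider the operators $\partial_i=\sigma_{-\epsilon_i}$ and $y_i=(h_i-\frac12)\sigma_{\epsilon_i}$ on $R$. Nilsson's module $M_0$ \cite{N16} is $R$, with suitably normalized root vectors of weights $\epsilon_i+\epsilon_j$, $\epsilon_i-\epsilon_j$, $-\epsilon_i-\epsilon_j$ acting as $y_iy_j$, $y_i\partial_j$, $\partial_i\partial_j$. The centre of $\U$ acts by polynomials commuting with every $\partial_i^2$, that is, by constants. The positive root vectors kill $\W(M_0)_\omega$, so the central character of $M_0$ is $\chi_\omega$. Define
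\[
M(\lambda)=T_\omega^\lambda M_0\qquad(\lambda\in\Lambda).
\]
The classes $\pi_i=[h_i-\frac12]$ are distinct basis elements of $\cD$. Since $n\ge2$, we have $[h_i-a]=\pi_i$ for all $a\in\frac12+\Z$.

\begin{lem}\label{lem:C}
Let $M$ be simple and full of rank $d$. Then $D_M(2\epsilon_i)+D_M(-2\epsilon_i)=2d\,\pi_i$ for every $i$, and the central character of $M$ is $\chi_\lambda$ for some $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Let $(e_i,h_i,f_i)$ be the $\lie{sl}(2)$-triple of $2\epsilon_i$, and put $C_i=(h_i+1)^2+4f_ie_i$. This element commutes with every $e_j$. By Proposition~\ref{prop:ann}(ii), its characteristic polynomial $\Phi_i$ on $M_K$ has constant coefficients, and $\Phi_i(C_i)\in\Ann M$. Fix $i$, and let $M_{(a)}$ be the generalized eigenspace of $C_i$ in $M$ for the eigenvalue $a^2$. We claim that $M_{(a)}\ne0$ forces $a\in\frac12+\Z$.

If $\alpha(h_i)$ is even, then $x_\alpha$ commutes with $C_i$. If $\alpha(h_i)$ is odd, then $x_\alpha$ lies in a copy $\C^2\subset\g$ of the standard module of the triple. On $\C^2\otimes M_{(a)}$ the Casimir element acts as $(1+\Theta)^2$, where
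\[
\Theta=\begin{pmatrix}1+h_i&2f_i\\2e_i&1-h_i\end{pmatrix},\qquad\Theta^2=C_i .
\]
So such an $x_\alpha$ maps $M_{(a)}$ into $M_{(a+1)}+M_{(a-1)}$. A monomial of weight zero has an even number of these factors, and therefore $\sum_{k\in\Z}M_{(a+2k)}$ is stable under $\U_0$. By fullness, every eigenvalue of $C_i$ has the form $(a+2k)^2$. Since $x_\alpha$ is injective, one of $(a\pm1)^2$ is an eigenvalue. Hence $a\pm1=-a-2k$ for some $k$, which proves the claim.

The determinant of $4f_ie_i=C_i-(h_i+1)^2$ is thus a product of $d$ factors $a^2-(h_i+1)^2$ with $a\in\frac12+\Z$. By \eqref{eq:D} this gives the first assertion.

Write the central character as $\chi_\lambda$ with $\lambda$ $\rho$-dominant. By \ref{F:max}, $\Phi_i(C_i)$ kills $L(\lambda)$. On a highest weight vector $v$ the element $C_i$ acts by $(\lambda(h_i)+1)^2$, so every $\ell_i$ lies in $\frac12+\Z$. We may therefore choose $\lambda$ with $\ell_1\ge\dots\ge\ell_n>0$. Suppose $\ell_i=\ell_{i+1}$, and let $\alpha=\epsilon_i-\epsilon_{i+1}$. The vectors $x_{-\alpha}^kv$, $k\ge0$, are then non-zero, and $e_i$ kills them because $\lambda-k\alpha+2\epsilon_i$ is not a weight of $L(\lambda)$. So $\Phi_i$ has the infinitely many roots $(\lambda(h_i)-k+1)^2$, which is absurd. Hence $\lambda\in\Lambda$.
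\end{proof}

\begin{theo}\label{theo:C}
Up to isomorphism, the simple objects of $\Airr$ are exactly the modules $M(\lambda)^\varphi$ with $\lambda\in\Lambda$ and $\varphi\in\Aut(\g,\h)$. They satisfy $\W(M(\lambda)^\varphi)\sim\cEXT(L(\lambda))$.
\end{theo}

\begin{proof}
Put $F=L(\lambda-\omega)$. For $v\in F_\gamma$ we have $h(m\otimes v)=(h+\gamma(h))m\otimes v$. Hence $M_0\otimes F$ is $R$-free of finite rank, and its summand $M(\lambda)$ is projective. The same formula shows that the $\g$-linear map
\[
\W(M_0)\otimes F\to\W(M_0\otimes F),\qquad(m+\m_\nu M_0)\otimes v\mapsto m\otimes v+\m_{\nu+\gamma}(M_0\otimes F),
\]
is bijective. So $\W(M(\lambda))\simeq T_\omega^\lambda\W(M_0)$, as was also observed in \cite{Men24}.

The part of $\W(M_0)$ with weights in $Q$ is simple: its weight spaces are lines, and the root vectors act bijectively because their coefficients vanish only where a coordinate lies in $\frac12+\Z$. By \ref{F:trans}, the part of $\W(M(\lambda))$ with weights in $\lambda-\omega+Q$ is simple too. Thus $M(\lambda)$ lies in $\Airr$ and is full. Automorphisms of $\g$ are inner, so twisting preserves central characters. Proposition~\ref{prop:recog} now shows that each $M(\lambda)^\varphi$ is a simple object of $\Airr$ with the stated weighting.

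Conversely, let $M\in\Airr$ be simple. By Lemma~\ref{lem:C} and Proposition~\ref{prop:ann}(iii), it has the same annihilator as some $N=M(\lambda)$. The element $f_i$ is bijective on $M_0$ and nilpotent on $F$, so it is bijective on $M_0\otimes F$ and on $N$. Hence $D_N(-2\epsilon_i)=0$. Proposition~\ref{prop:rigid} and Lemma~\ref{lem:C} give
\[
0\le d\,\kappa(-2\epsilon_i)=D_M(-2\epsilon_i)\le2d\,\pi_i ,
\]
so $\kappa(-2\epsilon_i)=k_i\pi_i$ with $k_i\in\{0,1,2\}$. For $j\ne i$ we have $k_i\pi_i+k_j\pi_j=2\kappa(-\epsilon_i-\epsilon_j)$, so $k_i$ is even. Thus, for each $i$, one of $D_M(\pm2\epsilon_i)$ vanishes.

Choose $\psi\in\Aut(\g,\h)$ that changes the signs of the $\epsilon_i$ with $k_i=2$ and fixes the others. By \eqref{eq:D}, $D_{M^\psi}(-2\epsilon_i)=0=D_N(-2\epsilon_i)$ for all $i$. Proposition~\ref{prop:rigid}(iii) gives $M^\psi\simeq N^t$, that is, $M\simeq M(\lambda)^{t\psi^{-1}}$.
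\end{proof}

\subsection{Type A}

Let $\g=\lie{sl}(n+1)$, with matrix units $E_{ij}$, simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and negative transpose $\tau$. Put $h_k=E_{kk}-\frac1{n+1}\mathrm{Id}$ for $1\le k\le n+1$. Since $n\ge2$, no two of the $h_k$ are proportional. The \emph{entries} of a weight $\lambda$ are the $n+1$ numbers $\ell_k=(\lambda+\rho)(h_k)$. The character $\chi_\lambda$ records them up to order, and twisting by $\tau$ negates them. Write $a\succ a'$ if $a-a'\in\Z_{>0}$, and put
\[
\Pl=\{\mu\in\h^*\mid\ell_1\succ\dots\succ\ell_n\}.
\]
For $\mu\in\Pl$, let $\mu'\in\Pl$ be the weight with entries $(-\ell_n,\dots,-\ell_1,-\ell_{n+1})$.

A character that is not integral regular equals $\chi_\mu$ for at most one $\mu\in\Pl$. Indeed, $\ell_{n+1}$ must be the repeated entry in the integral case, and the entry that is alone in its class modulo $\Z$ otherwise.

\subsubsection{Exponential tensor modules}

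Let $\mu\in\Pl$. Let $V$ be the simple $\lie{gl}(n)$-module of highest weight $(\mu(h_k)+1)_{k\le n}$, and write $e_{ij}$ for the matrix units acting on it. Let $A_n$ be the Weyl algebra with generators $q_k,p_k$, where $[p_j,q_k]=\delta_{jk}$. There is a homomorphism $\U\to A_n\otimes\End V$ \cite[Prop.~2.2]{GN22} given, for indices at most $n$, by
\begin{equation}\label{eq:tensor}
\begin{aligned}
h_k&\mapsto q_kp_k+e_{kk},&\qquad E_{ij}&\mapsto q_ip_j+e_{ij}\quad(i\ne j),\\
E_{n+1,j}&\mapsto-p_j,&E_{i,n+1}&\mapsto\textstyle\sum_kq_ke_{ik}+q_i\sum_k(q_kp_k+e_{kk}).
\end{aligned}
\end{equation}
For $\bb\in\C^n$ and $S\subseteq\{1,\dots,n\}$, let $E(\bb,\mu,S)$ be the $\g$-module $\C[y_1,\dots,y_n]e^{\bb\cdot\by}\otimes V$, where
\[
(q_k,p_k)=(y_k,\partial_k)\ \text{ for }k\in S,\qquad(q_k,p_k)=(-\partial_k,y_k)\ \text{ for }k\notin S,
\]
and $\partial_k=\partial/\partial y_k$. For $\bb\in(\C^\times)^n$ these are the \emph{exponential tensor modules}, in the normalization of \cite{Men24}. Put $d=\dim V$ and $\pi_k=[h_k-\mu(h_1)]$ for $1\le k\le n+1$. The $\pi_k$ are distinct basis elements of $\cD$.

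\begin{lem}\label{lem:E}
Suppose $\chi_\mu$ is not integral regular, and let $E=E(\bb,\mu,S)$ with $\bb\in(\C^\times)^n$.
\begin{enumerate}
\item $E$ is $R$-free of rank $d$, full and simple, with central character $\chi_\mu$.
\item For $j\le n$, the class $D_E(\epsilon_{n+1}-\epsilon_j)$ is $0$ if $j\in S$ and $d\,\pi_j$ otherwise. If $S=\{1,\dots,n\}$, then $D_E(\epsilon_i-\epsilon_j)=d\,\pi_i$ for distinct $i,j\le n$.
\item For $t\in\TT$ put $t_k=t(\epsilon_k-\epsilon_{n+1})$. Then $E^t\simeq E(\bb',\mu,S)$, where $b'_k=t_k^{-1}b_k$ for $k\in S$ and $b'_k=t_kb_k$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The operators $y^m\partial^m$, $m\in\Z_{\ge0}^n$, form a basis of $\C[y_1\partial_1,\dots,y_n\partial_n]$, and they send $e^{\bb\cdot\by}$ to $\bb^my^me^{\bb\cdot\by}$. So the vectors $e^{\bb\cdot\by}\otimes v$, with $v$ in a weight basis of $V$, form an $R$-basis of $E$.

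The algebra $A_n\otimes\End V$ is simple. Hence $E$ and $L=E(0,\mu,\emptyset)$ have the same annihilator $I$, namely the kernel of \eqref{eq:tensor}. The module $L$ is generated by a highest weight vector of weight $\mu$ in $1\otimes V$, so the central character is $\chi_\mu$. The $E_{ij}$ with $i,j\le n$ preserve the degree in $\by$, so every highest weight vector of $L$ has its weight in $\Pl$. That weight must be $\mu$, and so $L$ is simple.

We have $\dim L_\nu=d$ for $\nu=\mu-\sum_km_k(\epsilon_k-\epsilon_{n+1})$ whenever all the integers $m_k$ are large. By Burnside's theorem, the finitely generated $R$-module $\U_0/I_0\subseteq\End_R(E)$ has fibres of dimension at least $d^2$ on this Zariski dense set. Its rank is therefore $d^2$, so $E$ is full. It is simple by Proposition~\ref{prop:recog}.

(ii) All eigenvalues of the $e_{kk}$ lie in $\mu(h_1)+\Z$. Thus $\partial_k$ multiplies each of the basis vectors above by $b_k$, and $y_k$ multiplies it by a linear polynomial of class $\pi_k$. This gives the first formula. For the second, order the basis so that $e_{ij}$ is strictly triangular. The matrix of $y_i\partial_j+e_{ij}$ is then triangular, with diagonal entries of class $\pi_i$.

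(iii) Twisting \eqref{eq:tensor} by $t$ replaces $q_k$, $p_k$, $e_{ij}$ by $t_kq_k$, $t_k^{-1}p_k$, $t_it_j^{-1}e_{ij}$. Now rescale the variables $y_k$ and the weight spaces of $V$.
\end{proof}

\subsubsection{The classification}

\begin{lem}\label{lem:A}
The central character of a simple full module $M$ is $\chi_\mu$ for some $\mu\in\Pl$.
\end{lem}

\begin{proof}
Let $\lambda$ be any $\rho$-dominant weight with this central character. Call $i\le n$ a \emph{break} if $\ell_i\not\succ\ell_{i+1}$. We claim that if $i<j$ are breaks, then $j=i+1$ and $\ell_i\succ\ell_{i+2}$.

Suppose not. By \ref{F:verma}, the weight spaces of $L(\lambda)$ with weights in $\lambda+\Z\alpha_i+\Z\alpha_j$ form a Verma module over the subalgebra generated by $\h$, $x_{\pm\alpha_i}$ and $x_{\pm\alpha_j}$. Let $\lie k\subset\g$ be the centralizer of $z=h_{i+1}+\dots+h_j$. Note that $\alpha_i(z)=-1$ and $\alpha_j(z)=1$. For
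\[
\nu=\lambda-m\alpha_i-m'\alpha_j\qquad(m,m'\in\Z_{\ge0}),
\]
the space $L(\lambda)_\nu$ contains a $\lie k$-highest weight vector. Indeed, it is killed by $x_\gamma$ for every positive root $\gamma$ outside the span of $\alpha_i,\alpha_j$. The only positive root of $\lie k$ that can lie in this span is $\gamma=\alpha_i+\alpha_j$, when $j=i+1$. In that case $\dim L(\lambda)_\nu=\min(m,m')+1>\dim L(\lambda)_{\nu+\gamma}$.

Let $C$ be the Casimir element of $\lie k$ for the trace form. The roots of $\lie k$ span the hyperplane $z=0$ of $\h^*$. By Proposition~\ref{prop:ann}(ii), the characteristic polynomial of $C$ on $M_K$ has coefficients in $\C(z)$. So there is a non-zero polynomial $\Phi$ in two variables such that $\Phi(C,z)$ kills $M$, and hence $L(\lambda)$ by \ref{F:max}. Evaluating on the vectors just found gives
\[
\Phi\big((\nu,\nu+2\rho_{\lie k}),\,\nu(z)\big)=0
\]
for all these $\nu$, and hence on the plane $\lambda+\C\alpha_i+\C\alpha_j$. On this plane $\nu(z)$ takes every value. Along the direction $\alpha_i+\alpha_j$ it is constant, while the first argument has degree two. So the pair of arguments takes every value in $\C^2$, and $\Phi=0$. This contradiction proves the claim.

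Now order the entries so that each class modulo $\Z$ is consecutive and weakly decreasing. This weight is $\rho$-dominant. If $i$ and $i+1$ are both breaks, then $\ell_i$ and $\ell_{i+2}$ are equal or incongruent, so the claim leaves at most one break. If there is none, we are done. If it lies between equal entries, move one of them to the end. Otherwise there are two classes, meeting at a break $i$. If both had at least two entries, exchanging $\ell_i$ and $\ell_{i+1}$ would give a $\rho$-dominant weight with breaks at $i-1$ and $i+1$, contrary to the claim. So one class is a single entry, and we move it to the end.
\end{proof}

\begin{theo}\label{theo:A}
Let $\chi$ be non-integral or integral singular. If $\Airr$ has a simple object with central character $\chi$, then $\chi=\chi_\mu$ for a unique $\mu\in\Pl$. Conversely, if $\chi=\chi_\mu$ with $\mu\in\Pl$, then
\[
E(\bb,\mu,S),\quad E(\bb,\mu',S)^\tau\qquad\big(\bb\in(\C^\times)^n,\ S\subseteq\{1,\dots,n\}\big)
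\]
is a complete list of pairwise non-isomorphic simple objects of $\Airr$ with central character $\chi$. Each member $M$ of the list satisfies $\W(M)\sim\cEXT(L(\lambda))$, for any $\rho$-dominant $\lambda$ with $\chi_\lambda=\chi$.
\end{theo}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:full}(i) and \ref{lem:A}. By Lemma~\ref{lem:E}(i) and Proposition~\ref{prop:recog}, the listed modules are simple objects of $\Airr$ with the stated central character and weighting.

Let $M$ be any simple full module with central character $\chi$, and let $N=E(\bb,\mu,\{1,\dots,n\})$ for some $\bb\in(\C^\times)^n$. They have the same annihilator by Proposition~\ref{prop:ann}(iii). We show that there is a vector $s\in\{0,1\}^{n+1}$, the \emph{signature} of $M$, with
\begin{equation}\label{eq:sig}
D_M(\epsilon_i-\epsilon_j)=d\,\big(s_i\pi_i+(1-s_j)\pi_j\big)\qquad\text{for all }i\ne j.
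\end{equation}

By Proposition~\ref{prop:rigid}(ii), the sum $D_M(\epsilon_i-\epsilon_j)+D_M(\epsilon_j-\epsilon_i)$ does not depend on $M$. By Lemma~\ref{lem:E}(ii) it equals $d(\pi_i+\pi_j)$ for $i,j\le n$. Conjugation by a permutation matrix preserves $\chi$ and permutes the $\pi_k$, so by \eqref{eq:D} the same holds for all $i\ne j$. Together with Lemma~\ref{lem:E}(ii), this gives \eqref{eq:sig} for $N$, with $s=(1,\dots,1,0)$.

For general $M$ we get $0\le D_M(\epsilon_i-\epsilon_j)\le d(\pi_i+\pi_j)$, so $\kappa(\epsilon_i-\epsilon_j)\in\Z\pi_i+\Z\pi_j$. The coefficient $k_i$ of $\pi_i$ does not depend on $j$, because $\kappa(\epsilon_j-\epsilon_{j'})$ does not involve $\pi_i$ for $j,j'\neq i$. Hence $\kappa(\epsilon_i-\epsilon_j)=k_i\pi_i-k_j\pi_j$. This gives \eqref{eq:sig} with integers $s_i$, and $D_M\ge0$ forces $s_i\in\{0,1\}$.

By Proposition~\ref{prop:rigid}(iii), the isomorphism classes with the same signature as a given module form a single free $\TT$-orbit. It remains to compute the signatures of the listed modules.
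\begin{itemize}
\item For $E(\bb,\mu,S)$, compare Lemma~\ref{lem:E}(ii) with \eqref{eq:sig} at the roots $\epsilon_{n+1}-\epsilon_j$. We get $s_{n+1}=0$, and $s_j=1$ exactly when $j\in S$.
\item For $M=E(\bb,\mu',S)^\tau$, Lemma~\ref{lem:E}(ii) and \eqref{eq:D} show that $D_M(\epsilon_j-\epsilon_{n+1})$ is $0$ if $j\in S$ and $d\,[h_j+\mu'(h_1)]$ otherwise. We get $s_{n+1}=1$, and $s_j=0$ exactly when $j\in S$.
\end{itemize}
Thus each signature arises from exactly one of the two series and exactly one $S$. By Lemma~\ref{lem:E}(iii) and the relation $\tau t=t^{-1}\tau$, varying $\bb$ runs through the corresponding $\TT$-orbit exactly once.
\end{proof}

\begin{rem}
In \cite{Men24} the list is written in terms of a particular $\rho$-dominant weight $\lambda=\mathbf{wt}(\chi)$. In the notation used there, $(\mu,\mu')$ is $(w_n\cdot\lambda,\,-w_{\mathrm{long}}\lambda)$ for non-integral $\chi$, and $(w_{n-i}\cdot\lambda,\,-w_{\mathrm{long}}(c_i\cdot\lambda))$ when $\ell_i=\ell_{i+1}$. Indeed, these weights lie in $\Pl$ and have central characters $\chi$ and $\chi\circ\tau$, which determines them.
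\end{rem}

\end{document}
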